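\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bv}{\boldsymbol{v}}
\DeclareMathOperator{\Id}{Id}

\title{Eigenvalues of Koch maps at fixed points: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Tu Le described the eigenvalues at fixed points of the endomorphisms that
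Sarah Koch attached to unicritical polynomials, and showed that the nonzero ones
have modulus greater than $1$. We give a short, self-contained proof of both
results. A scalar recurrence computes the characteristic polynomial, and a
geometric sum factors it. The bound on the modulus follows from Cauchy's estimate
and a congruence.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic self-map of $\C^N$ or $\mathbb{CP}^N$. The
\emph{eigenvalues of $f$ at a fixed point $z$} are those of $D_zf$. We write
$C(f)$ for the critical set of $f$ and
\[
PC(f)=\bigcup_{j\ge1}f^{\circ j}(C(f))
\]
for its \emph{post-critical set}. For a rational map of degree at least $2$ with
finite post-critical set, every cycle is superattracting or repelling
\cite[Corollary 14.5]{Mil}. Le conjectured the analogous statement for
endomorphisms of $\mathbb{CP}^N$ with algebraic post-critical set. In
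\cite{LeFix} he proved it at the fixed points of a family of maps due to Koch
\cite{Koch}, and he identified the eigenvalues there. The purpose of this article
is to give a simpler proof of these results.

Let us recall the family. Fix an integer $d\ge2$ and a $d$-th root of unity
$\beta\ne1$. Given integers $k\ge0$ and $m\ge1$, put $n=k+m$. For
$w\in\C^{n-1}$, set $w_0=0$ and
\[
\gamma(w)=
\begin{cases}
-w_{n-1}&\text{if }k=0,\\[2pt]
-\dfrac{\beta w_{n-1}-w_{k-1}}{\beta-1}&\text{if }k\ge1.
\end{cases}
\]
The \emph{Koch map} $G_{k,m}\colon\C^{n-1}\to\C^{n-1}$ is
\[
G_{k,m}(w)=\bigl(P_w(w_0),\dots,P_w(w_{n-2})\bigr),\qquad
P_w(t)=
\begin{cases}
t^d-w_{n-1}^d&\text{if }k=0,\\
(t+\gamma(w))^d&\text{if }k\ge1.
\end{cases}
\]
(The map $G_{0,1}$ acts on a point and has no eigenvalue.) Koch showed that its
cycles outside $PC(G_{k,m})$ are repelling \cite[Corollary 7.2]{Koch}. Le's first
theorem covers every fixed point.

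\begin{mainthm}[Le]\label{thm:A}
Every nonzero eigenvalue $\mu$ of $G_{k,m}$ at a fixed point satisfies $|\mu|>1$.
\end{mainthm}

When $z$ is fixed, the critical orbit of $P_z$ is finite. The main result of
\cite{LeFix} sorts the eigenvalues at $z$ into three cases in terms of this orbit.
We prove it in the following form, which also records multiplicities.

\begin{mainthm}\label{thm:B}
Let $z$ be a fixed point of $G_{k,m}$. Let $k'$ and $m'$ be the preperiod and the
period of the critical value\footnote{In \cite{LeFix} this point is called $z_1$.
That is the critical value in the coordinates in which the proof is written
there, where the polynomial is $t^d+z_1$.} of $P_z$, and let $\lambda$ be the
multiplier of the cycle on which it lands. Then $m'$ divides $m$, and $G_{k',m'}$
has a fixed point $z'\notin PC(G_{k',m'})$ such that
\begin{equation}\label{eq:main}
\det(\Id-sD_zG_{k,m})=\det(\Id-sD_{z'}G_{k',m'})
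\sum_{j=0}^{m/m'-1}(\lambda s^{m'})^j .
\end{equation}
A number $\mu$ is an eigenvalue of $G_{k,m}$ at $z$ if and only if one of the
following holds:
\begin{enumerate}
\item $\mu=0$, with $k'=0$ and $(k',m')\ne(k,m)$;
\item $\mu$ is an eigenvalue of $G_{k',m'}$ at $z'$;
\item $\mu^m=\lambda^{m/m'}$ and $\mu^{m'}\ne\lambda$.
\end{enumerate}
In cases \textup{(2)} and \textup{(3)}, $\mu\ne0$.
\end{mainthm}

The arXiv version of \cite{LeFix} says that only one of the cases occurs. This
has to be read as a partition of the eigenvalues counted with multiplicity, which
is what \eqref{eq:main} gives: the two factors can have a common root
(Remark~\ref{rem:overlap}).

Le's proof organizes the Koch maps by a partial order and analyses the transposed
derivative on the annihilator of an invariant subspace. It then needs two
expansion theorems: Koch's, which is obtained by pushing forward quadratic
differentials, and the one-dimensional theorem quoted above. Le has since extended
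Theorem~\ref{thm:A} to all cycles of Koch maps \cite{LeWeak} and proved his
conjecture in general \cite{LeGen}. These more general theorems concern the
modulus of the eigenvalues, and they exclude $|\mu|=1$ by means of a
linearization and the radial limits of a rotation disc. Independent work of Huguin
on the eigenvalues of Koch maps is announced in \cite{LeWeak}; we have not seen it.

Our proof uses none of these results. It has three steps.
\begin{itemize}
\item[-] The eigenvector equation is the recurrence
$u_{i+1}=1+s\,dc_i^{d-1}u_i$ along the critical orbit $(c_i)$, where $s=1/\mu$.
One turn around the cycle acts on $u_i$ as an affine map of slope
$\lambda s^{m'}$. Iterating this affine map gives \eqref{eq:main}.
\item[-] A generic disc through a noncritical fixed point can be pulled back
indefinitely by taking $d$-th roots. Cauchy's estimate gives $|\mu|\ge1$, whether
or not the point is post-critical.
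\item[-] The recurrence shows that $\mu$ is an algebraic integer and that $1/\mu$
is not. Thus $\bar\mu\ne1/\mu$.
\end{itemize}

Each step has antecedents. Determinants expressed through derivatives along the
critical orbit go back to Levin, Sodin and Yuditski \cite{LSY}; for the Thurston
operator, see Buff, Epstein and Koch \cite{BEK} and Bennett and Krieger \cite{BK}.
The second step adapts the lifting of holomorphic motions of Levin, Shen and van
Strien \cite{LSS}, with marked points now allowed to collide at the centre of the
disc. It is an explicit instance of the bounded inverse branches used by Ueda
\cite{Ueda}, Le \cite{LeWeak,LeGen}, and Sun and Zhao \cite{SZ}. For $s=1$, the
congruences of the third step are Gleason's argument for simple roots, as extended
to preperiodic parameters in the appendix of \cite{Eps}. In \cite{BEK},
non-integrality of Thurston eigenvalues is obtained with the contraction principle
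already in hand; here it is proved directly and serves to make the inequality
strict.

Section~\ref{sec:model} sets up coordinates, and Section~\ref{sec:fixed} carries
out the three steps.

\section{A model for Koch maps}\label{sec:model}

We use the coordinates of \cite{LeFix}, keeping only the first $n$ of them.

\subsection{Construction of $F_{k,m}$}
With the convention $x_0=0$, let
\[
\M=\M_{k,m}=\{\x=(x_1,\dots,x_n)\in\C^n\mid \beta x_n=x_k\}.
\]
Since $k<n$, the entries $x_1,\dots,x_{n-1}$ are linear coordinates on $\M$. For
$w\in\C^{n-1}$, the number $\gamma(w)$ is the only constant for which
\[
\tau(w)=\bigl(w_0+\gamma(w),\dots,w_{n-1}+\gamma(w)\bigr)
\]
belongs to $\M$. Hence $\tau\colon\C^{n-1}\to\M$ is a linear isomorphism, with
inverse $\y\mapsto(y_{i+1}-y_1)_{1\le i<n}$. Define $F=F_{k,m}\colon\M\to\M$ by
$F(\x)=\tau(x_1^d,\dots,x_{n-1}^d)$. A point $\x$ is critical exactly when
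$x_1\cdots x_{n-1}=0$, and for $\x,\y\in\M$,
\begin{equation}\label{eq:F}
F(\x)=\y\iff y_{i+1}-y_1=x_i^d\quad\text{for }0\le i<n.
\end{equation}

If $k=0$, then $G_{k,m}$ is $F$ written in the coordinates $x_1,\dots,x_{n-1}$.
If $k\ge1$, then $G_{k,m}(w)=(\tau(w)_1^d,\dots,\tau(w)_{n-1}^d)$, so
$\tau\circ G_{k,m}=F\circ\tau$. In both cases $G_{k,m}$ and $F_{k,m}$ are linearly
conjugate.

\subsection{The post-critical set of $F_{k,m}$}
Let $\Omega\subseteq\M$ be the open set where $x_1,\dots,x_n$ are pairwise
distinct. It contains $\tau(1,2,\dots,n-1)$, so it is not empty.

\begin{lemma}\label{lem:omega}
If $F(\x)\in\Omega$, then $\x\in\Omega$ and $\x$ is not critical. Consequently,
$\Omega$ is disjoint from $PC(F)$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the numbers $0=x_0^d,x_1^d,\dots,x_{n-1}^d$ are distinct, so
$x_1,\dots,x_{n-1}$ are nonzero and distinct. Suppose $x_i=x_n$ with $1\le i<n$.
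Then $x_i^d=x_k^d$, so $i=k$ and $x_i=\beta x_i$, which is impossible. The last
assertion follows by induction.
\end{proof}

\section{Fixed points of Koch maps}\label{sec:fixed}

\subsection{Fixed points as critical orbits}
From now on, $\bc=(c_1,\dots,c_n)$ is the fixed point of $F$ corresponding to a
fixed point $z$ of $G_{k,m}$. Put $c=c_1$ and $P(t)=t^d+c$. By \eqref{eq:F},
$c_i=P^{\circ i}(0)$, and we use this formula to define $c_i$ for all $i\ge0$. If
$k=0$, then $P_z=P$. If $k\ge1$, then $c=\gamma(z)$, and $P_z(t)=(t+c)^d$ is
conjugate to $P$ by a translation. So $k'$, $m'$ and $\lambda$ can be read from
the orbit of $c_1$ under $P$.

\begin{lemma}\label{lem:orbit}
The period $m'$ divides $m$, and one of the following holds:
\begin{itemize}
\item[(a)] $k'=0$, $c_{m'}=0$, $\lambda=0$, and $m'$ divides $k$;
\item[(b)] $k'=k\ge1$, $\beta c_{k+m'}=c_k$, and $c_i\ne0$ for all $i\ge1$.
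\end{itemize}
In both cases, $\bc'=(c_1,\dots,c_{k'+m'})$ is a fixed point of $F_{k',m'}$ which
is neither critical nor post-critical.
\end{lemma}

\begin{proof}
From $c_k^d=c_n^d$ we get $c_{k+1}=c_{k+1+m}$. So $c_i$ is periodic for $i>k$, and
$m'$ divides $m$. If $c_k$ is periodic too, then $c_n=c_k=\beta c_n$. Thus
$c_k=0$, the cycle contains $0$, and (a) holds. If $c_k$ is not periodic, then
neither is $0$, and (b) holds because $c_{k+m'}=c_n$.

In both cases $\bc'$ lies in $\M_{k',m'}$, and it is fixed by \eqref{eq:F}. Its
entries are distinct by the definition of $k'$ and $m'$, so
Lemma~\ref{lem:omega} applies.
\end{proof}

\subsection{The characteristic polynomial}
Put $L=D_{\bc}F$ and $\delta_i=P'(c_i)=dc_i^{d-1}$. Differentiating \eqref{eq:F}
gives
\begin{equation}\label{eq:L}
(L\bv)_{i+1}-(L\bv)_1=\delta_iv_i\qquad(\bv\in\M,\ 1\le i<n).
\end{equation}
Define polynomials $u_i\in\C[s]$ by
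\begin{equation}\label{eq:u}
u_0=0,\qquad u_{i+1}=1+s\delta_iu_i\quad(i\ge0).
\end{equation}
They depend on $c$ but not on $(k,m)$. Let $b$ be the constant term of
$\beta u_n-u_k$, that is, $b=\beta$ if $k=0$ and $b=\beta-1$ if $k\ge1$.

\begin{lemma}\label{lem:det}
We have $\det(\Id-sL)=(\beta u_n-u_k)/b$.
\end{lemma}

\begin{proof}
Consider the endomorphism of $\C^n$ given by
\[
A_s\bv=\bigl((v_{i+1}-v_1-s\delta_iv_i)_{1\le i<n},\ \beta v_n-v_k\bigr).
\]
It sends $(u_1,\dots,u_n)$ to $(0,\dots,0,\beta u_n-u_k)$. As $u_1=1$, replacing
the first column of $A_s$ by the latter vector does not change the determinant.
Deleting the first column and the last row leaves a triangular matrix with ones
on the diagonal. Therefore $\det A_s=(-1)^{n-1}(\beta u_n-u_k)$, and in
particular $A_0$ is invertible.

By \eqref{eq:L}, $A_0^{-1}A_s$ restricts to $\Id-sL$ on $\M$. It induces the
identity on $\C^n/\M$, because $A_s$ and $A_0$ have the same last component, whose
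kernel is $\M$. Hence $\det(\Id-sL)=\det A_s/\det A_0$.
\end{proof}

\begin{proposition}\label{prop:factor}
With $L'=D_{\bc'}F_{k',m'}$ and $p=m/m'$, we have
\[
\det(\Id-sL)=\det(\Id-sL')\sum_{j=0}^{p-1}(\lambda s^{m'})^j.
\]
\end{proposition}

\begin{proof}
We compute both determinants by Lemma~\ref{lem:det}.

In case (a), the sum is $1$. The sequence $(\delta_i)$ is $m'$-periodic and
$\delta_{m'}=0$, so $u_{m'+1}=u_1$ and $(u_i)_{i\ge1}$ is $m'$-periodic. Thus
$u_n=u_{m'}$, and $u_k=u_{m'}$ if $k\ge1$. Both determinants equal $u_{m'}$.

In case (b), the sequence $(\delta_i)_{i>k}$ is $m'$-periodic. So for $j\ge1$, the
$m'$ steps of \eqref{eq:u} leading from $u_{k+jm'}$ to $u_{k+(j+1)m'}$ compose to
an affine map $h$, of slope $\lambda s^{m'}$, which does not depend on $j$. Put
$a=u_k/\beta$. Since $\delta_k=\beta^{d-1}\delta_{k+m'}$, we have
$\delta_ku_k=\delta_{k+m'}a$, and therefore $u_{k+m'}=h(a)$. It follows that
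\[
u_n-a=h^{\circ p}(a)-a=(u_{k+m'}-a)\sum_{j=0}^{p-1}(\lambda s^{m'})^j.
\]
Multiplying by $\beta/(\beta-1)$ gives the result.
\end{proof}

\subsection{The modulus of the eigenvalues}

\begin{lemma}\label{lem:cauchy}
If $\bc$ is not critical, then every eigenvalue of $L$ has modulus at least $1$.
\end{lemma}

\begin{proof}
Let $\bv\in\Omega$. Then $\bc+t\bv\in\Omega$ for all but finitely many $t$, hence
for all $t\ne0$ in some disc $\D_r=\{|t|<r\}$. Use the maximum norm on $\C^n$, and
choose $R\ge2$ which bounds $\bc+t\bv$ on $\D_r$. Call a holomorphic map
$\y\colon\D_r\to\M$ \emph{admissible} if
\[
\y(0)=\bc,\qquad \y(\D_r\setminus\{0\})\subseteq\Omega,\qquad \|\y\|\le R.
\]

Every admissible $\y$ equals $F\circ\x$ for some admissible $\x$. Indeed, for
$1\le i<n$, the function $y_{i+1}-y_1$ has no zero on the punctured disc, and its
value at $0$ is $c_i^d\ne0$. So it has a holomorphic $d$-th root $x_i$ on $\D_r$
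with $x_i(0)=c_i$. These roots are the coordinates of a map $\x\colon\D_r\to\M$
with $\x(0)=\bc$ and $F\circ\x=\y$. By Lemma~\ref{lem:omega}, $\x(t)\in\Omega$ for
$t\ne0$. Finally, \eqref{eq:F} and $|x_n|=|x_k|$ give $\|\x\|^d\le2R\le R^d$.

Thus for each $j\ge1$ there is an admissible $\x$ with
$F^{\circ j}(\x(t))=\bc+t\bv$. Its derivative at $0$ is $L^{-j}\bv$, so
$\|L^{-j}\bv\|\le R/r$ by Cauchy's estimate. Since $\Omega$ spans $\M$, the
sequence $(L^{-j})_{j\ge1}$ is bounded, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:arith}
If $\mu\ne0$ is an eigenvalue of $L$, then $\mu$ is an algebraic integer and
$1/\mu$ is not. In particular, $|\mu|\ne1$.
\end{lemma}

\begin{proof}
Let $\OO$ be the ring of algebraic integers. The relation $c_n-\beta^{-1}c_k=0$ is
a monic equation for $c$ over $\Z[\beta]$, so every $c_i$ lies in $\OO$. By
\eqref{eq:u}, the nonconstant coefficients of every $u_i$ lie in $d\OO$. Moreover,
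$b$ divides $d=\prod_{\zeta^d=1,\,\zeta\ne1}(1-\zeta)$ in $\OO$. By
Lemma~\ref{lem:det}, the characteristic polynomial of $L$ has coefficients in
$\OO$, and so $\mu\in\OO$.

Now evaluate the $u_i$ at $s=1/\mu$, and suppose that $s\in\OO$. Then
\[
0=\beta u_n-u_k\equiv b\pmod d .
\]
So $b/d$ is a nonzero algebraic integer, and one of its conjugates has modulus at
least $1$. The conjugates of $b$ have modulus $1$ if $k=0$, and at most $2$ if
$k\ge1$. This forces $k\ge1$, $d=2$ and $\beta=-1$. In that case
$u_{i+1}\equiv1+2sc_i\pmod4$ for all $i\ge0$, so $u_n+u_k=0$ yields
$1\equiv s(c_{n-1}+c_{k-1})\pmod2$. Squaring, and using $c_n+c_k=0$, we reach the
contradiction
\[
1\equiv s^2(c_{n-1}^2+c_{k-1}^2)=s^2(c_n+c_k-2c)\equiv0\pmod2 .
\]
Hence $1/\mu\notin\OO$. As $\bar\mu\in\OO$, we have $\bar\mu\ne1/\mu$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
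Let $z'$ be the fixed point of $G_{k',m'}$ corresponding to $\bc'$. By
Lemma~\ref{lem:orbit}, $m'$ divides $m$, and $z'$ is neither critical nor
post-critical. Identity \eqref{eq:main} is Proposition~\ref{prop:factor}. The
nonzero eigenvalues at $z$ are the reciprocals of the roots of \eqref{eq:main}.
The first factor gives case (2). The second vanishes at $s=1/\mu$ exactly when
$\lambda/\mu^{m'}$ is an $(m/m')$-th root of unity other than $1$. This is
case (3), whose conditions also exclude $\mu=0$. Finally, $0$ is an eigenvalue
exactly when $c_1\cdots c_{n-1}=0$. By Lemma~\ref{lem:orbit}, this means that
$k'=0$ and $m'<n$, which is case (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mu\ne0$ be an eigenvalue of $L$. In case (b) of Lemma~\ref{lem:orbit}, the
point $\bc$ is not critical. In case (a), Proposition~\ref{prop:factor} shows that
$\mu$ is an eigenvalue of $F_{k',m'}$ at the noncritical fixed point $\bc'$.
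Either way $|\mu|\ge1$ by Lemma~\ref{lem:cauchy}, and $|\mu|\ne1$ by
Lemma~\ref{lem:arith}.
\end{proof}

We end with two remarks on the statements in \cite{LeFix}.

\begin{remark}
Le also determines the spectrum of the transpose of $L$ on the annihilator of
$\M_{k',m'}$, and this follows from Proposition~\ref{prop:factor} as well. Extend
each $\x\in\M_{k',m'}$ by $x_{i+m'}=x_i$ for $i>k'$. In both cases of
Lemma~\ref{lem:orbit}, this embeds $\M_{k',m'}$ in $\M_{k,m}$. Since
$x_{k'+m'}^d=x_{k'}^d$, the relations \eqref{eq:F} persist for the new indices, so
$F_{k,m}$ restricts to $F_{k',m'}$. The sum in \eqref{eq:main} is therefore
$\det(\Id-s\bar L)$, where $\bar L$ is induced by $L$ on $\M_{k,m}/\M_{k',m'}$,
the dual of the annihilator. If $k'=0$, then $\bar L$ is nilpotent. Otherwise the
quotient has dimension $m-m'$, and the eigenvalues of $\bar L$ are the $m-m'$
numbers in case (3), each of them simple.
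\end{remark}

\begin{remark}\label{rem:overlap}
The same number can satisfy (2) and (3). Take $d=6$, $\beta=e^{\pi\mathrm{i}/3}$
and $c^5=\beta^{-1}-1$. Then $c_i=c/\beta$ for all $i\ge2$. This gives a fixed
point of $F_{1,6}$ with $(k',m')=(1,1)$ and $\lambda=6(1-\beta)=6\bar\beta$. By
homogeneity, $\mu=6$ is an eigenvalue of $F_{1,1}$ at $\bc'$. It also satisfies
$\mu^6=\lambda^6$ and $\mu\ne\lambda$.
\end{remark}

\end{document}
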